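\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\nn}{\mathbf n}

\title{Nutrient uptake by sparse root hairs:\\ A short derivation of the macroscopic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of King, K\"ory and Ptashnyk on the macroscopic limit of nutrient diffusion with nonlinear uptake by thin, sparse root hairs. We add to the macroscopic solution one corrector, a smooth multiple of the periodic Green function, and compare the sum with the microscopic solution by one energy estimate. Linear and nonlinear uptake laws and both scaling regimes are treated at once. The limit is identified without compactness, two-scale convergence or variational inequalities.
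\end{abstract}

\section{Introduction}

Root hairs are thin outgrowths through which a plant root absorbs nutrients from the soil. They are too numerous to be resolved in a model of the whole root, so one would like to replace them by a sink distributed over the zone they occupy. For hairs whose radius is comparable to their spacing, such sinks were derived in \cite{Leitner,Ptashnyk}. King, K\"ory and Ptashnyk \cite{KKP} studied hairs of spacing $\ve$ and radius $\ve a_\ve$ with $a_\ve\ll1$. They proved that an uptake law $g(u)$ on the hairs produces the sink $2\pi\kappa g(u)$ if $\ve\ln(1/a_\ve)=\lambda$. If instead $\ve^2\ln(1/a_\ve)=\lambda$, the sink is $2\pi\kappa g(h)$, where $h+(\lambda\kappa/D)g(h)=u$. Here $\kappa$ is the uptake constant and $D$ the diffusivity.

The proof in \cite{KKP} extracts a convergent subsequence and identifies its limit with test functions that are harmonic in a tube around each hair. Their normal derivatives jump on the outer walls of the tubes, and the resulting surface integrals are handled by two-scale convergence. In the nonlinear case the problem is rewritten as a variational inequality, the test functions receive an additional layer above the tips, and Minty's argument recovers the equation. Three different correctors are used in all.

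We compare the microscopic solution directly with
\[
 u_0+(2\pi\kappa/D)\,q(t,x)\,\ve^2\psi(x_1/\ve,x_2/\ve),\qquad \Delta\psi=\delta-1,
\]
where $u_0$ is the macroscopic solution. Two features keep the argument short. First, the Laplacian of the periodic Green function $\psi$ is \emph{constant} away from its poles. One integration by parts therefore exchanges the flux through the hairs for the volume sink, and no oscillating term remains to be averaged. Second, the amplitude $q$ only has to be close to the macroscopic uptake rate in $L^2$. We may thus take it smooth and compactly supported in the hair zone, so that no layers are needed at the tips, the root, the lateral boundary or the initial time.

New zeroth-order terms caused by small holes go back to Marchenko and Khruslov \cite{MK} and Cioranescu and Murat \cite{CM}. For nonlinear Robin conditions see \cite{Kaizu,Goncharenko}. The scheme of capacitary test functions and variational inequalities is developed in \cite{JNS,DGPS}, for thin tubes in \cite{GLPSZ}, and for dynamic boundary conditions in \cite{DGSZ}. Our ingredients also have precedents. The function $\psi$ is classical for dilute arrays \cite{Hasimoto}, and the term $\ve^2\psi$ appears in the formal expansion of \cite[Section 3.2]{KKP}, although not in the proofs there. The closest work in method is that of Jing \cite{Jing}, who, following Allaire \cite{Allaire}, treats all regimes of the linear Dirichlet problem through a periodic cell problem with constant source. A periodic cell eigenproblem is used for the linear Robin problem in \cite{CCZ}. Estimating the distance to a corrected limit is the usual route to error bounds for stationary problems \cite{KM,Jing,Borisov}. Our contribution is to combine these ideas into a proof of the nonlinear parabolic theorem, with a single $\ve$-independent cell function and no additional regularity of the data.

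Section~\ref{s2} states the model. Section~\ref{s3} introduces the corrector and the macroscopic problem. The convergence theorem is proved in Section~\ref{s4}, and Section~\ref{s5} contains some closing comments.

\section{Formulation of the problem}\label{s2}

Let $G\subset\mathbb R^2$ be a bounded Lipschitz domain and let $0<L<M$, $T>0$. We write $x=(\hat x,x_3)$ and
\[
 \Omega=G\times(0,M),\quad \Omega_L=G\times(0,L),\quad \Gamma_R=G\times\{0\},\quad Y=(-1/2,1/2)^2 .
\]
Let $B_r$ be the disc of radius $r$ about the origin, $r_\ve=\ve a_\ve$, and $\Xi^\ve=\{\xi\in\mathbb Z^2:\ve(Y+\xi)\subset G\}$. The hairs and their lateral surfaces are
\[
 Z^\ve=\bigcup_{\xi\in\Xi^\ve}(\overline B_{r_\ve}+\ve\xi)\times(0,L],\qquad
 \Gamma^\ve=\bigcup_{\xi\in\Xi^\ve}(\partial B_{r_\ve}+\ve\xi)\times(0,L).
\]
Put $\Omega^\ve=\Omega\setminus Z^\ve$, $\Omega^\ve_L=\Omega_L\setminus Z^\ve$ and $\Gamma_R^\ve=\Gamma_R\setminus\overline{Z^\ve}$. A further subscript $T$ denotes the product with $(0,T)$. We assume that, as $\ve\to0$,
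\begin{equation}\label{scaling}
 a_\ve\to0,\qquad \lambda_\ve:=\ve^2\ln(1/a_\ve)\to\lambda_0\in[0,\infty),
\end{equation}
and we always take $\ve$ so small that $a_\ve\le1/4$. The regime $\ve^2\ln(1/a_\ve)=\lambda$ has $\lambda_0=\lambda$, and the regime $\ve\ln(1/a_\ve)=\lambda$ has $\lambda_0=0$.

With $\nn$ the outer normal to $\Omega^\ve$, the concentration satisfies
\begin{equation}\label{micro}
\begin{aligned}
 \partial_tu_\ve&=D\Delta u_\ve&&\text{in }\Omega^\ve_T,\\
 D\,\partial_\nn u_\ve&=-(\ve\kappa/a_\ve)\,g(u_\ve)&&\text{on }\Gamma^\ve_T,\\
 D\,\partial_\nn u_\ve&=-\beta u_\ve&&\text{on }\Gamma^\ve_{R,T},
\end{aligned}
\end{equation}
with zero flux on the rest of $\partial\Omega^\ve$ and $u_\ve(0)=u_{\rm in}$. Our hypotheses on the data are
\begin{equation}\label{data}
\begin{gathered}
 D,\kappa>0,\qquad\beta\ge0,\qquad u_{\rm in}\in H^1(\Omega),\qquad 0\le u_{\rm in}\le u_{\max},\\
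 g:\mathbb R\to\mathbb R\text{ is non-decreasing and locally Lipschitz},\qquad g(0)\le0 .
\end{gathered}
\end{equation}
In \cite{KKP}, $g$ is $C^1$ and non-decreasing on some interval $[-\varsigma,\infty)$ with $\varsigma>0$, and it has a splitting $g=g_1+g_2$ that implies $g(0)\le0$. Continued by a constant to the left, every such $g$ satisfies \eqref{data}. The continuation plays no role, because the solutions are non-negative.

On $\Gamma^\ve$ we normalize the surface measure $d\gamma$ by setting
\[
 d\mu_\ve=\frac{\ve}{2\pi a_\ve}\,d\gamma=\frac{\ve^2}{2\pi}\,d\theta\,dx_3 ,
\]
where $\theta$ is the angle about the axis of a hair. Then $\mu_\ve(\Gamma^\ve)\le|\Omega_L|$. For each time $t$ define
\begin{align*}
 \cL_\ve(v,\phi)&=\int_{\Omega^\ve}(\partial_tv\,\phi+D\nabla v\cdot\nabla\phi)\,dx+\beta\int_{\Gamma_R^\ve}v\phi\,d\gamma,\\
 \cR_\ve(v,\phi)&=\cL_\ve(v,\phi)+2\pi\kappa\int_{\Gamma^\ve}g(v)\phi\,d\mu_\ve .
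\end{align*}

\begin{definition}
We call $u_\ve\in L^2(0,T;H^1(\Omega^\ve))\cap H^1(0,T;L^2(\Omega^\ve))$ a weak solution of \eqref{micro} if $u_\ve(0)=u_{\rm in}$ and $\int_0^T\cR_\ve(u_\ve,\phi)\,dt=0$ for all $\phi\in L^2(0,T;H^1(\Omega^\ve))$.
\end{definition}

Multiplying $\phi$ by functions of time shows that $\cR_\ve(u_\ve,\phi)=0$ for a.e.\ $t$.

For well-posedness we recall a classical result \cite[Lemme 3.3 and Th\'eor\`eme 3.6]{Brezis}. Let $J$ be a proper, convex, lower semicontinuous functional on a Hilbert space $X$, with $J(u_{\rm in})<\infty$. Then exactly one $u\in H^1(0,T;X)$ satisfies $u(0)=u_{\rm in}$ and $-u'\in\partial J(u)$ a.e., and
\begin{equation}\label{flow}
 \int_0^s\|u'\|_X^2\,dt=J(u_{\rm in})-J(u(s))\qquad\text{for }0\le s\le T .
\end{equation}
To apply it, note that testing with $\min(u_\ve,0)$ gives $u_\ve\ge0$. If $g(m)\ge0$ for some $m\ge u_{\max}$, testing with $(u_\ve-m)^+$ gives $u_\ve\le m$, and we put $I=[0,m]$. Otherwise $g(0)\le g<0$ on $I=[0,\infty)$. Let $\bar g$ agree with $g$ on $I$ and be continued by constants outside $I$. It is bounded, and the same tests show that $g$ and $\bar g$ give the same weak solutions. Hence \eqref{micro} has a unique weak solution, namely the gradient flow in $L^2(\Omega^\ve)$ of
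\begin{equation}\label{energy}
 J_\ve(v)=\frac D2\int_{\Omega^\ve}|\nabla v|^2dx+\frac\beta2\int_{\Gamma^\ve_R}v^2d\gamma+2\pi\kappa\int_{\Gamma^\ve}\int_0^{v}\bar g(\eta)\,d\eta\,d\mu_\ve ,
\end{equation}
where $J_\ve=+\infty$ outside $H^1(\Omega^\ve)$.

\section{Derivation of the macroscopic equations from a two-term ansatz}\label{s3}

\subsection{The cell problem}
Let $\psi$ be a $Y$-periodic solution of $\Delta\psi=\delta-1$, where $\delta$ is the Dirac mass at the origin. To construct it, take $\zeta\in C_c^\infty(Y)$ equal to $1$ near $0$. Then $\Delta(\zeta\ln|y|/2\pi)=\delta+k$ with $k\in C_c^\infty(Y)$ and $\int_Yk\,dy=-1$. It remains to add a smooth periodic solution of $\Delta\psi_1=-1-k$, which exists because the right-hand side has mean zero. In particular, $\psi-\frac1{2\pi}\ln|y|$ is smooth on $\overline Y$.

Set $w_\ve(x)=\ve^2\psi(\hat x/\ve)$. Since $\psi\in L^2(Y)$ and $\nn$ points towards the axis of a hair, we have
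\begin{gather}
 \Delta w_\ve=-1\ \text{ for }\hat x\notin\ve\mathbb Z^2,\qquad \|w_\ve\|_{L^2(\Omega)}=O(\ve^2),\label{wbulk}\\
 w_\ve=-\frac{\lambda_\ve}{2\pi}+O(\ve^2),\qquad \partial_\nn w_\ve=-\frac{\ve}{2\pi a_\ve}+O(\ve)\qquad\text{uniformly on }\Gamma^\ve .\label{wsurf}
\end{gather}

\subsection{The macroscopic problem}
Put $\sigma=\kappa\lambda_0/D$. The following formal computation serves only as motivation. Insert $v=u_0+(2\pi\kappa/D)\,q\,w_\ve$ into \eqref{micro} and neglect the derivatives of $q$. By \eqref{wbulk}, the equation in the hair zone becomes $\partial_tu_0=D\Delta u_0-2\pi\kappa q$. By \eqref{wsurf}, on the hairs $v\approx u_0-\sigma q$ and $D\partial_\nn v\approx-(\ve\kappa/a_\ve)q$. The boundary condition thus asks for $q=g(u_0-\sigma q)$.

Accordingly, define $h$ and $f$ by
\begin{equation}\label{hf}
 h(u)+\sigma g(h(u))=u,\qquad f(u)=g(h(u)).
\end{equation}
The function $h$ is well defined, non-decreasing and $1$-Lipschitz, and $h(0)\ge0$. Hence $f$ is non-decreasing and locally Lipschitz. Also $f(0)\le0$, since either $\sigma=0$ and $f=g$, or $f(0)=-h(0)/\sigma$. The macroscopic problem is
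\begin{equation}\label{macro}
\begin{aligned}
 \partial_tu_0&=D\Delta u_0-2\pi\kappa f(u_0)\chi_{\Omega_L}&&\text{in }\Omega_T,\\
 D\,\partial_\nn u_0&=-\beta u_0&&\text{on }\Gamma_{R,T},
\end{aligned}
\end{equation}
with zero flux on the rest of $\partial\Omega$ and $u_0(0)=u_{\rm in}$. Its weak form is
\begin{equation}\label{macroweak}
 \int_\Omega(\partial_tu_0\,\Phi+D\nabla u_0\cdot\nabla\Phi)\,dx+\beta\int_{\Gamma_R}u_0\Phi\,d\gamma+2\pi\kappa\int_{\Omega_L}f(u_0)\Phi\,dx=0
\end{equation}
for a.e.\ $t$ and all $\Phi\in H^1(\Omega)$.

This problem has a bounded solution $u_0\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;L^2(\Omega))$. Indeed, let $b(t)=u_{\max}+2\pi\kappa|f(0)|t$, replace $f$ by constants outside $[0,b(T)]$, and solve the resulting gradient flow. Testing with $\min(u_0,0)$ and $(u_0-b)^+$ gives $0\le u_0\le b(T)$, so the replacement has no effect. The solution is unique because $f$ is monotone. Consequently
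\[
 F:=f(u_0)\in L^\infty(\Omega_T)\cap L^2(0,T;H^1(\Omega)),\qquad h(u_0)=u_0-\sigma F .
\]

\section{Rigorous derivation of the macroscopic equations}\label{s4}

We need a trace inequality, an extension operator and a bound for the residual of the ansatz. The first two are of a standard kind (compare \cite{CD,CSJP}), and we prove them for the present geometry. Constants $C$ do not depend on $\ve$ or on the amplitude $q$ introduced below.

\begin{lemma}[Trace]\label{trace}
For $v\in H^1(\Omega^\ve)$,
\begin{equation}\label{tr1}
 \|v\|_{L^2(\mu_\ve)}\le C\|v\|_{H^1(\Omega^\ve)} .
\end{equation}
For every fixed $v\in L^2(0,T;H^1(\Omega))$,
\begin{equation}\label{tr2}
 \lim_{\ve\to0}\int_0^T\|v\|^2_{L^2(\mu_\ve)}\,dt=\|v\|^2_{L^2(\Omega_{L,T})} .
\end{equation}
\end{lemma}

\begin{proof}
Use polar coordinates $(s,\theta)$ about the axis of a hair. For a.e.\ $(\theta,x_3)$ and $r_\ve<s<\ve/2$, the Cauchy--Schwarz inequality along the ray gives
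\[
 |v(r_\ve,\theta,x_3)|^2\le2|v(s,\theta,x_3)|^2+2\ln(1/a_\ve)\int_{r_\ve}^{\ve/2}|\partial_\rho v(\rho,\theta,x_3)|^2\rho\,d\rho .
\]
Integrate with respect to $s\,ds\,d\theta\,dx_3$ and sum over the hairs. Since $\ve^2/16\le\int_{r_\ve}^{\ve/2}s\,ds\le\ve^2/8$, we obtain
\[
 \|v\|^2_{L^2(\mu_\ve)}\le C\big(\|v\|_{L^2(\Omega^\ve)}^2+\lambda_\ve\|\nabla v\|^2_{L^2(\Omega^\ve)}\big),
\]
which implies \eqref{tr1}. Each hair carries the mass $\ve^2dx_3$, so for $v$ smooth on $\overline{\Omega_T}$ the limit \eqref{tr2} is the convergence of Riemann sums. The general case follows by density, because \eqref{tr1} is uniform in $\ve$.
\end{proof}

\begin{lemma}[Extension]\label{ext}
There is a linear extension operator $P_\ve$ from $\Omega^\ve$ to $\Omega$ that is bounded, uniformly in $\ve$, in each of the norms $L^2$, $L^\infty$ and $H^1$.
\end{lemma}

\begin{proof}
For a function $v$ on $A=B_2\setminus\overline B_1$ with mean $\bar v$, put $Ev=v$ on $A$ and
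\[
 Ev(y)=\bar v+(2|y|-1)^+\big(v(y/|y|^2)-\bar v\big)\qquad\text{for }|y|<1 .
\]
Then $\|Ev\|_{L^p(B_2)}\le C\|v\|_{L^p(A)}$ for $p=2,\infty$, and $\|\nabla Ev\|_{L^2(B_2)}\le C\|\nabla v\|_{L^2(A)}$ by Poincar\'e's inequality. These bounds are invariant under dilations. Apply $E$ at scale $r_\ve$ about every hair axis, for each $x_3\in(0,M)$. The resulting operator $E_\ve$ commutes with $\partial_{x_3}$, so it has the required bounds for hairs prolonged to the full height $M$.

To account for the tips, let $v^*=v$ for $x_3>L$ and $v^*(x)=v(\hat x,M-(M-L)x_3/L)$ for $x_3<L$. This reflection is defined on all of $\Omega$ and is uniformly bounded in the three norms. Set $P_\ve v=v^*+E_\ve(v-v^*)$. Since $v-v^*=0$ for $x_3>L$, we have $P_\ve v=v$ throughout $\Omega^\ve$.
\end{proof}

We call $q$ \emph{admissible} if $q\in C_c^\infty(\Omega_{L,T})$ and $|q|\le\|F\|_{L^\infty}$. By cutting off and mollifying $F$, we can make $\|F-q\|_{L^2(\Omega_{L,T})}$ arbitrarily small with $q$ admissible. For such $q$, extended by zero, put
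\[
 v_\ve=u_0+(2\pi\kappa/D)\,q\,w_\ve .
\]
For small $\ve$, every cell that meets the projection of $\operatorname{supp}q$ to $G$ contains a hair. Hence $qw_\ve$ is smooth on $\overline{\Omega^\ve_T}$, and it vanishes near $t=0$ and near $\partial\Omega^\ve\setminus\Gamma^\ve$.

\begin{lemma}[Residual]\label{res}
Let $q$ be admissible. For small $\ve$ there are functions $e_\ve\in L^2(0,T)$ such that
\[
 |\cR_\ve(v_\ve,\phi)|\le e_\ve(t)\,\|\phi\|_{H^1(\Omega^\ve)}\qquad\text{for a.e.\ $t$ and all }\phi\in H^1(\Omega^\ve),
\]
and $\limsup_{\ve\to0}\|e_\ve\|_{L^2(0,T)}\le C\|F-q\|_{L^2(\Omega_{L,T})}$.
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to a term bounded by $\eta_\ve(t)\|\phi\|_{H^1(\Omega^\ve)}$, where $\eta_\ve$ is independent of $\phi$ and tends to $0$ in $L^2(0,T)$ for the given $q$.

Take $\Phi=P_\ve\phi$ in \eqref{macroweak}. By Lemma~\ref{ext} and the trace theorem in $\Omega$, the integrals over the hairs and their bases are at most
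\[
 C\Big(\big\||\partial_tu_0|+|\nabla u_0|+|F|\big\|_{L^2(Z^\ve)}+\|u_0\|_{L^2(\Gamma_R\setminus\Gamma^\ve_R)}\Big)\|\phi\|_{H^1(\Omega^\ve)} .
\]
Both sets have measure $O(a_\ve^2)$, so the bracket tends to $0$ in $L^2(0,T)$. Thus
\begin{equation}\label{part1}
 \cL_\ve(u_0,\phi)\simeq-2\pi\kappa\int_{\Omega_L^\ve}F\phi\,dx .
\end{equation}

Next write $\nabla(qw_\ve)=(q\nabla w_\ve-w_\ve\nabla q)+2w_\ve\nabla q$. By \eqref{wbulk}, the field in brackets has divergence $-q-w_\ve\Delta q$. Integrating it by parts gives
\begin{multline*}
 \int_{\Omega^\ve}\nabla(qw_\ve)\cdot\nabla\phi\,dx=\int_{\Omega^\ve_L}q\phi\,dx+\int_{\Gamma^\ve}(q\,\partial_\nn w_\ve-w_\ve\,\partial_\nn q)\,\phi\,d\gamma\\
 +\int_{\Omega^\ve}w_\ve(\phi\,\Delta q+2\nabla q\cdot\nabla\phi)\,dx .
\end{multline*}
The last integral and $\int_{\Omega^\ve}w_\ve\,\partial_tq\,\phi\,dx$ are $\simeq0$, since $\|w_\ve\|_{L^2(\Omega)}\to0$. On $\Gamma^\ve$, \eqref{wsurf} gives
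\[
 \partial_\nn w_\ve\,d\gamma=(-1+O(a_\ve))\,d\mu_\ve,\qquad w_\ve\,d\gamma=O\big(\ve a_\ve\ln(1/a_\ve)\big)\,d\mu_\ve .
\]
Both $O$-terms tend to zero, so by \eqref{tr1}
\begin{equation}\label{part2}
 \cL_\ve(qw_\ve,\phi)\simeq D\int_{\Omega_L^\ve}q\phi\,dx-D\int_{\Gamma^\ve}q\phi\,d\mu_\ve .
\end{equation}
Combining \eqref{part1} and \eqref{part2}, we find
\begin{equation}\label{key}
 \cR_\ve(v_\ve,\phi)\simeq2\pi\kappa\int_{\Omega^\ve_L}(q-F)\phi\,dx+2\pi\kappa\int_{\Gamma^\ve}\big(g(v_\ve)-q\big)\phi\,d\mu_\ve .
\end{equation}

By \eqref{wsurf}, uniformly on $\Gamma_T^\ve$,
\[
 v_\ve=u_0-\sigma q+o(1)=h(u_0)+\sigma(F-q)+o(1).
\]
The values of $v_\ve$ and $h(u_0)$ on $\Gamma^\ve_T$ lie in a bounded interval independent of $\ve$ and $q$, and $g$ is Lipschitz on that interval. Since $g(h(u_0))=F$, it follows that
\[
 |g(v_\ve)-q|\le|g(v_\ve)-g(h(u_0))|+|F-q|\le C|F-q|+o(1)\qquad\text{on }\Gamma^\ve_T .
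\]
By \eqref{key} and \eqref{tr1} we may therefore take
\[
 e_\ve=C\|F-q\|_{L^2(\Omega_L)}+C\|F-q\|_{L^2(\mu_\ve)}+\eta_\ve,\qquad \eta_\ve\to0\ \text{ in }L^2(0,T).
\]
Applying \eqref{tr2} to $F-q$ completes the proof.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{scaling} and \eqref{data}, and let $u_\ve$ and $u_0$ be the solutions of \eqref{micro} and \eqref{macro}. Then, as $\ve\to0$,
\begin{equation}\label{conv}
 \max_{0\le t\le T}\|u_\ve(t)-u_0(t)\|_{L^2(\Omega^\ve)}\to0 .
\end{equation}
The extensions $P_\ve u_\ve$ converge to $u_0$ strongly in $C([0,T];L^2(\Omega))$ and in $L^2(0,T;H^s(\Omega))$ for $0\le s<1$, and weakly in $L^2(0,T;H^1(\Omega))$ and in $H^1(0,T;L^2(\Omega))$. In particular, for $\lambda>0$:
\begin{itemize}
\item[(i)] if $\ve^2\ln(1/a_\ve)=\lambda$, the sink is $2\pi\kappa g(h)\chi_{\Omega_L}$, where $h+(\lambda\kappa/D)g(h)=u_0$; for $g(u)=u$ it equals $2\pi\kappa(1+\lambda\kappa/D)^{-1}u_0\chi_{\Omega_L}$;
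\item[(ii)] if $\ve\ln(1/a_\ve)=\lambda$, the sink is $2\pi\kappa g(u_0)\chi_{\Omega_L}$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix an admissible $q$ and let $z=u_\ve-v_\ve$, so that $z(0)=0$. Since $\beta\ge0$, $g$ is non-decreasing and $\cR_\ve(u_\ve,z)=0$, Lemma~\ref{res} gives
\[
 \frac12\frac d{dt}\|z\|^2_{L^2(\Omega^\ve)}+D\|\nabla z\|^2_{L^2(\Omega^\ve)}\le\cR_\ve(u_\ve,z)-\cR_\ve(v_\ve,z)\le e_\ve\|z\|_{H^1(\Omega^\ve)} .
\]
By the inequalities of Young and Gronwall,
\begin{equation}\label{est}
 \limsup_{\ve\to0}\Big(\|z\|_{C([0,T];L^2(\Omega^\ve))}+\|z\|_{L^2(0,T;H^1(\Omega^\ve))}\Big)\le C\|F-q\|_{L^2(\Omega_{L,T})} .
\end{equation}
By \eqref{wbulk}, $v_\ve-u_0\to0$ in $C([0,T];L^2(\Omega^\ve))$. Hence the upper limit of the left-hand side of \eqref{conv} is at most $C\|F-q\|_{L^2(\Omega_{L,T})}$, which can be made arbitrarily small. This proves \eqref{conv}. The sinks in (i) and (ii) are given by \eqref{hf} with $\sigma=\lambda\kappa/D$ and $\sigma=0$.

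It remains to pass to the extensions. We have $P_\ve u_\ve-u_0=P_\ve(u_\ve-u_0)+(P_\ve u_0-u_0)$, and the last term is uniformly bounded and vanishes outside $Z^\ve$. So $P_\ve u_\ve\to u_0$ in $C([0,T];L^2(\Omega))$. Estimate \eqref{est} with $q=0$ bounds $P_\ve u_\ve$ in $L^2(0,T;H^1(\Omega))$. This gives weak convergence in that space and, by interpolation, strong convergence in $L^2(0,T;H^s(\Omega))$.

Finally, since $\bar g$ is bounded, \eqref{energy} and \eqref{tr1} give $J_\ve(u_{\rm in})\le C$ and
\[
 J_\ve(v)\ge\tfrac D2\|\nabla v\|_{L^2(\Omega^\ve)}^2-C\|v\|_{H^1(\Omega^\ve)}\ge-C\big(1+\|v\|_{L^2(\Omega^\ve)}\big).
\]
By \eqref{flow} and \eqref{conv}, $\partial_tP_\ve u_\ve=P_\ve\partial_tu_\ve$ is therefore bounded in $L^2(\Omega_T)$, and so it converges weakly to $\partial_tu_0$.
\end{proof}

\section{Discussion}\label{s5}

Theorem~\ref{main} contains both convergence theorems of \cite[Section 4]{KKP}, the linear and the nonlinear one, together with all the modes of convergence obtained in their proofs. The two regimes differ only in the value that $w_\ve$ takes on the hairs. In the distinguished limit this value is of order one, and the hairs see the depleted concentration $h(u_0)$. When $\lambda_0=0$ they see $u_0$ itself. In the latter case the gradients also converge strongly. Indeed, $|\nabla\psi(y)|\le C/|y|$ on $Y$, so $\|\nabla(qw_\ve)\|^2_{L^2(\Omega_T^\ve)}=O(\lambda_\ve)\to0$, and \eqref{est} yields $\|\nabla u_\ve-\nabla u_0\|_{L^2(\Omega^\ve_T)}\to0$.

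Lemmas~\ref{trace} and~\ref{ext} differ slightly from their counterparts in the arXiv version of \cite{KKP}. The trace inequality there has on its right-hand side only the region outside the auxiliary tubes. That region does not touch $\Gamma^\ve$, and the interior of the tubes has to be included, as in \eqref{tr1}. The extension there is constructed for $0<x_3<L$, and our reflection supplies the matching across the tips.

Because $q$ is chosen by density, we obtain no rate of convergence. The higher-order terms of the formal expansions in \cite{KKP} are not part of the convergence theorems, and we have not tried to justify them.

\begin{thebibliography}{99}\small

\bibitem{Allaire} G. Allaire, Continuity of the Darcy's law in the low-volume fraction limit, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 18 (1991), 475--499.

\bibitem{Borisov} D. I. Borisov, Operator estimates for non-periodically perforated domains with Dirichlet and nonlinear Robin conditions: strange term, \emph{Math. Methods Appl. Sci.} 47 (2024).

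\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CCZ} G. Canevari, K. Cherednichenko and A. Zarnescu, A not-so-strange term coming from somewhere, arXiv:2511.20071.

\bibitem{CM} D. Cioranescu and F. Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93 (French original 1982).

\bibitem{CSJP} D. Cioranescu and J. Saint Jean Paulin, Homogenization in open sets with holes, \emph{J. Math. Anal. Appl.} 71 (1979), 590--607.

\bibitem{CD} C. Conca and P. Donato, Non-homogeneous Neumann problems in domains with small holes, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 22 (1988), 561--607.

\bibitem{DGPS} J. I. D\'iaz, D. G\'omez-Castro, A. V. Podol'skii and T. A. Shaposhnikova, Characterizing the strange term in critical size homogenization: quasilinear equations with a general microscopic boundary condition, \emph{Adv. Nonlinear Anal.} 8 (2019), 679--693.

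\bibitem{DGSZ} J. I. D\'iaz, D. G\'omez-Castro, T. A. Shaposhnikova and M. N. Zubova, A nonlocal memory strange term arising in the critical scale homogenization of diffusion equations with dynamic boundary conditions, \emph{Electron. J. Differential Equations} 2019, No.~77, 1--13.

\bibitem{GLPSZ} D. G\'omez, M. Lobo, M. E. P\'erez, T. A. Shaposhnikova and M. N. Zubova, On critical parameters in homogenization of perforated domains by thin tubes with nonlinear flux and related spectral problems, \emph{Math. Methods Appl. Sci.} 38 (2015), 2606--2629.

\bibitem{Goncharenko} M. V. Goncharenko, The asymptotic behaviour of the third boundary-value problem solutions in domains with fine-grained boundaries, in \emph{Homogenization and Applications to Material Sciences} (Nice, 1995), GAKUTO Internat. Ser. Math. Sci. Appl. 9, 203--213.

\bibitem{Hasimoto} H. Hasimoto, On the periodic fundamental solutions of the Stokes equations and their application to viscous flow past a cubic array of spheres, \emph{J. Fluid Mech.} 5 (1959), 317--328.

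\bibitem{JNS} W. J\"ager, M. Neuss-Radu and T. A. Shaposhnikova, Homogenization of a variational inequality for the Laplace operator with nonlinear restriction for the flux on the interior boundary of a perforated domain, \emph{Nonlinear Anal. Real World Appl.} 15 (2014), 367--380.

\bibitem{Jing} W. Jing, A unified homogenization approach for the Dirichlet problem in perforated domains, arXiv:1901.08251.

\bibitem{KM} H. Kacimi and F. Murat, Estimation de l'erreur dans des probl\`emes de Dirichlet o\`u appara\^it un terme \'etrange, in \emph{Partial Differential Equations and the Calculus of Variations}, Vol.~II, Birkh\"auser, 1989, 661--696.

\bibitem{Kaizu} S. Kaizu, The Poisson equation with semilinear boundary conditions in domains with many tiny holes, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 36 (1989), 43--86.

\bibitem{KKP} J. King, J. K\"ory and M. Ptashnyk, Multiscale analysis of nutrient uptake by plant roots with sparse distribution of root hairs: Nonstandard scaling, arXiv:1911.06293.

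\bibitem{Leitner} D. Leitner et al., A dynamic model of nutrient uptake by root hairs, \emph{New Phytol.} 185 (2010), 792--802.

\bibitem{MK} V. A. Marchenko and E. Ya. Khruslov, \emph{Boundary Value Problems in Domains with a Fine-Grained Boundary} (in Russian), Naukova Dumka, 1974.

\bibitem{Ptashnyk} M. Ptashnyk, Derivation of a macroscopic model for nutrient uptake by hairy-roots, \emph{Nonlinear Anal. Real World Appl.} 11 (2010), 4586--4596.

\end{thebibliography}
\end{document}
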